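\documentclass[12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\ensuremath{\mathbf{P}}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathbf{co}\text{-}\mathbf{NP}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\odom}{odom}

\begin{document}

\title{Chip-firing reachability is co-NP-complete with one directed edge, bounded rotor-routing is easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the chip-firing reachability problem is \coNP-complete, and so is deciding recurrence on strongly connected digraphs. This confirms a conjecture of Hujter, Kiss and T\'othm\'er\'esz. Both problems are in \P{} for Eulerian digraphs, but we show that they become hard as soon as one edge of a simple outerplanar graph of maximum degree three is oriented. We also show that, under the strong exponential time hypothesis, the linear dependence on the period length in the reachability algorithm of Bj\"orner and Lov\'asz is optimal. For rotor-routing, we extend the ARRIVAL algorithm of Fan and Kim to compute the odometer of any bounded game in polynomial time, even if the ribbon structure is encoded succinctly.
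\end{abstract}

\begin{keyword}chip-firing \sep rotor-routing \sep reachability \sep computational complexity
\MSC[2020] 68Q17 \sep 05C50 \sep 05C85
\end{keyword}

\maketitle

\section{Introduction}

In chip-firing and in rotor-routing, the vertices of a digraph pass chips to their neighbors according to a local rule. The reachability problem asks whether legal moves can turn one given configuration into another. Games may be exponentially long, so simulating them is not efficient.

Bj\"orner and Lov\'asz \cite{BL92} gave an algorithm for chip-firing reachability whose running time grows with the period length of the digraph, and conjectured that the problem is hard. Hujter, Kiss and T\'othm\'er\'esz \cite{HKT} showed that it is in \coNP, and in \P{} for Eulerian digraphs. They conjectured that reachability and recurrence are both \coNP-hard. T\'othm\'er\'esz \cite{Tot} proved that a polynomial algorithm for either problem would give $\NP=\coNP$. Her argument uses the \NP-completeness of the halting problem for multigraphs, due to Farrell and Levine \cite{FL}. Recently Best, Devillers, Jan\v{c}ar and O\v{s}\v{t}\'adal \cite{BDJO} proved that the halting problem is \NP-complete for simple digraphs as well, by simulating ring Petri nets that test residue classes.

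Here we prove the conjecture of \cite{HKT}, and show that hardness begins one edge away from the Eulerian case. Reachability and recurrence are \coNP-complete, and halting is \NP-complete, for simple undirected graphs with a single oriented edge. (See Theorem \ref{thm:main}.) We also prove conditional lower bounds that match the algorithm of Bj\"orner and Lov\'asz, both in terms of the period length and, for bounded out-degree, in terms of the number of vertices. (See Theorem \ref{thm:time}.)

For rotor-routing, T\'othm\'er\'esz \cite{Tot} showed that reachability is in \P, and asked for the complexity of the more general problem of computing the odometer of a bounded game. Fan and Kim \cite{FK} recently gave a polynomial algorithm for ARRIVAL, which computes the odometer of a single chip walking to a sink when the cyclic orders are listed explicitly. We adapt their method to arbitrary bounded games with succinctly encoded cyclic orders, which answers the question of \cite{Tot}. (See Theorem \ref{thm:rotor}.)

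\subsection{Preliminaries on graphs}

Our digraphs may have parallel edges but have no loops. They are given by their adjacency matrix, with entries in binary. We write $V$ for the vertex set of $G$, $\deg^+(v)$ for the out-degree of $v$, and $d(u,v)$ for the number of edges from $u$ to $v$. A digraph is \emph{simple} if $d(u,v)\le 1$ for all $u,v$, and \emph{Eulerian} if every vertex has equal in- and out-degree. An undirected edge is regarded as a pair of opposite directed edges, and \emph{orienting} it means deleting one of the two.

We write $\one_v$ for the unit vector of $v$, $\one$ for the all-one vector, and $|z|$ for the sum of the coordinates of $z$. Inequalities between vectors are coordinatewise. For a statement $S$, we let $[S]$ be $1$ if $S$ holds and $0$ otherwise.

The \emph{Laplacian} $L_G$ is the matrix with
$$L_G\one_v=-\deg^+(v)\one_v+\sum_{u} d(v,u)\one_u.$$
If $G$ is strongly connected, then the integer vectors in the kernel of $L_G$ are the integer multiples of a positive vector $p_G$, the \emph{primitive period vector} \cite[Proposition 4.1]{BL92}. The \emph{period length} of $G$ is $\per(G)=|p_G|$. The entry $p_G(v)$ is at most the number of spanning trees oriented toward $v$ (see \cite[Section 2]{FL}), so
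\begin{equation}\label{eq:per}
\per(G)\le |V|\prod_{v\in V}\deg^+(v).
\end{equation}

\section{Chip-firing}

A \emph{chip configuration} is a vector $x\in\Z^V$. In this section, the configurations in the input of a problem are nonnegative. \emph{Firing} $v$ replaces $x$ by $x+L_G\one_v$, and it is \emph{legal} if $x(v)\ge\deg^+(v)$. A configuration is \emph{stable} if no firing is legal. We write $x\leadsto y$ if a sequence of legal firings (a \emph{legal game}) leads from $x$ to $y$.

We call $x$ \emph{recurrent} if a nonempty legal game leads from $x$ to $x$, and \emph{halting} if $x\leadsto y$ for some stable $y$. No infinite legal game starts from a halting configuration \cite{BLS91,BL92}, so a recurrent configuration is not halting. The \emph{reachability}, \emph{recurrence} and \emph{halting problems} ask whether $x\leadsto y$, whether $x$ is recurrent, and whether $x$ is halting. We consider the last two on strongly connected digraphs.

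Call a digraph \emph{almost Eulerian} if it is obtained by adding one edge to a connected Eulerian digraph. Such a digraph is strongly connected. Our main result is the following.

\begin{thm}\label{thm:main}
The chip-firing reachability and recurrence problems are \coNP-complete. They remain \coNP-complete, and the halting problem is \NP-complete, on each of the following classes, even with at most three chips on every vertex:
\begin{enumerate}
\item[(a)] strongly connected digraphs obtained from a simple outerplanar graph of maximum degree $3$ by orienting one edge;
\item[(b)] simple planar almost Eulerian digraphs with all in- and out-degrees at most $2$.
\end{enumerate}
\end{thm}

The algorithm of Bj\"orner and Lov\'asz \cite{BL92} decides whether $x\leadsto y$ in time
$$O\big(|V|^2\Delta^2\per(G)\log(|V|\,\Delta\,|x|\per(G))\big),$$
where $\Delta$ is the maximum out-degree. For simple strongly connected digraphs with polynomially many chips, this is $\per(G)\,|V|^{O(1)}$. If moreover $\Delta$ is bounded, it is $2^{O(|V|)}$ by \eqref{eq:per}.

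We show that both bounds are essentially optimal under standard hypotheses \cite{IP,IPZ}. The \emph{exponential time hypothesis} (ETH) says that for some $\delta>0$, 3-SAT with $N$ variables cannot be decided in time $O(2^{\delta N})$. The \emph{strong exponential time hypothesis} (SETH) says that for each $\delta<1$ there is a $k$ such that $k$-SAT cannot be decided in time $O(2^{\delta N})$.

\begin{thm}\label{thm:time}
The following hold for each of the reachability, recurrence and halting problems.
\begin{enumerate}
\item[(i)] Assuming SETH, there is no $\varepsilon>0$ for which the problem can be decided in time $\per(G)^{1-\varepsilon}|V|^{O(1)}$. This holds on each of the classes (a) and (b), with at most three chips on every vertex.
\item[(ii)] Assuming ETH, the problem cannot be decided in time $2^{o(|V|)}$ on simple strongly connected digraphs of bounded out-degree with $O(|V|)$ chips.
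\end{enumerate}
\end{thm}

\begin{remark}
Unless $\P=\NP$, neither the number of exceptional edges nor the degree bounds in Theorem \ref{thm:main} can be lowered. Without the exceptional edge the digraph is simple and Eulerian, and all three problems are in \P{} \cite{BL92,HKT}. A strongly connected digraph with out-degrees $1$ is a directed cycle, so it is Eulerian. Maximum degree $2$ in (a) gives a cycle with one oriented edge. Its primitive period vector is $(1,2,\dots,|V|)$, so the algorithms of \cite{BL92} are polynomial for it.
\end{remark}

Theorem \ref{thm:main} and Theorem \ref{thm:time}(i) come from a single reduction. Its key feature is that a non-halting instance is itself recurrent, so no recurrent configuration has to be guessed, as it was in \cite{Tot}.

\begin{prop}\label{prop:reduction}
Fix one of the classes (a) and (b). From a CNF formula with $N$ variables, one can compute in polynomial time a digraph $G$ in that class, a vertex $s$ and a configuration $x\ge0$ such that
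\begin{enumerate}
\item[(1)] $x(s)=\deg^+(s)$, and $x(v)<\deg^+(v)$ for $v\ne s$;
\item[(2)] $x$ is halting if the formula is satisfiable, and recurrent otherwise;
\item[(3)] $\per(G)\le 2^{N+o(N)}|V|^2$.
\end{enumerate}
\end{prop}

We first derive the two statements from the proposition.

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:time}(i)]
Reachability is in \coNP{} by \cite{HKT}, and halting is in \NP{} by \cite[Corollary 3.2]{FL}. A configuration $x$ on a strongly connected digraph in which $v$ can legally fire is recurrent if and only if $x+L_G\one_v\leadsto x$ \cite[proof of Claim 2.4]{Tot}. Hence recurrence is also in \coNP.

Take $G$, $s$ and $x$ from Proposition \ref{prop:reduction}, and let $x'=x+L_G\one_s$. By (1), every nonempty legal game from $x$ begins by firing $s$. Together with (2), this shows that the following are equivalent: the formula is unsatisfiable; $x$ is not halting; $x$ is recurrent; $x'\leadsto x$. As $G$ is simple, both $x$ and $x'$ have at most $\deg^+(v)\le3$ chips on each vertex $v$. This proves Theorem \ref{thm:main}.

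For fixed $k$, a $k$-CNF formula has $N^{O(1)}$ distinct clauses, so $|V|=N^{O(1)}$. By (3), an algorithm as in Theorem \ref{thm:time}(i), with $\varepsilon<1$, would decide $k$-SAT in time $O(2^{(1-\varepsilon/2)N})$ for every $k$. This contradicts SETH.
\end{proof}

The proof of Proposition \ref{prop:reduction} needs some lemmas. The first is the least action principle.

\begin{lemma}[{\cite[Lemma 2.1]{FL}}]\label{l:lap}
A configuration $x$ is halting if and only if $x+L_Gz$ is stable for some $z\in\Z^V_{\ge0}$.
\end{lemma}

If $G$ is strongly connected, we may allow any $z\in\Z^V$, since we can add multiples of $p_G$. As in \cite{BN}, it will be convenient to describe a configuration $x$ by the vector $D$ with
\begin{equation}\label{eq:dual}
x(v)=\deg^+(v)-1-D(v)\qquad(v\in V).
\end{equation}
Thus, on a strongly connected digraph, $x$ is halting if and only if $D+L_Gz\ge0$ for some $z\in\Z^V$.

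In the next two lemmas, $H$ is a connected Eulerian digraph and $G$ is obtained from $H$ by adding an edge from $s$ to $w$. Out-degrees are taken in $G$. We have
\begin{equation}\label{eq:GH}
L_Gz=L_Hz+z(s)(\one_w-\one_s).
\end{equation}
The hypothesis of the first lemma is the condition of Dhar's burning test \cite{Dhar}.

\begin{lemma}\label{l:recurrent}
Let $x$ and $D$ be related by \eqref{eq:dual}, with $D(v)\ge0$ for $v\neq s$. Suppose that every nonempty set $A\subseteq V\setminus\{s\}$ has a vertex $v$ that is the head of more than $D(v)$ edges of $H$ with tail outside $A$. Then $x$ is halting or recurrent.
\end{lemma}

\begin{proof}
Play legally from $x$ as long as possible, firing each vertex $v$ at most $p_G(v)$ times. Suppose that $v$ is fired $p_G(v)-h(v)$ times. Then $h\ge0$, and the game ends in $y=x-L_Gh$.

If $h(v)>0$, then $y(v)<\deg^+(v)$, since the game cannot be continued. If $h(v)=0$ and $v\ne s$, then $y(v)\le x(v)<\deg^+(v)$. So if $h(s)>0$, then $y$ is stable and $x$ is halting. If $h=0$, then $x$ is recurrent.

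It remains to exclude the case $h(s)=0$, $h\ne0$. In this case $L_Gh=L_Hh$ by \eqref{eq:GH}. Let $A$ be the set on which $h$ is maximal. Then $s\notin A$, so we may take $v\in A$ as in the hypothesis. Since $H$ is Eulerian,
$$y(v)-x(v)=\sum_{uv\in E(H)}\big(h(v)-h(u)\big)\ge D(v)+1.$$
Hence $y(v)\ge\deg^+(v)$, which contradicts $h(v)>0$.
\end{proof}

\begin{lemma}\label{l:period}
We have $\per(G)\le |V|^2p_G(s)$.
\end{lemma}

\begin{proof}
Let $\alpha<\alpha'$ be two consecutive values taken by $p_G$, and let $A=\{v: p_G(v)\ge\alpha'\}$. The same positive number of edges of $H$ enter and leave $A$. Hence the sum of $L_Hp_G$ over $A$ is at most $\alpha-\alpha'$. By \eqref{eq:GH} this sum is at least $-p_G(s)$, so $\alpha'-\alpha\le p_G(s)$. The smallest value of $p_G$ is at most $p_G(s)$, so all its values are at most $|V|p_G(s)$.
\end{proof}

We now define our digraphs. They are based on chains of cycles, whose divisor theory is well known from tropical Brill--Noether theory \cite{CDPR,Pfl}. The maps $\psi_i$ in Lemma \ref{l:necklace} below are modeled on that theory.

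\begin{defn}
Let $m\ge4$. The \emph{bead of type (a) and order $m$} is the undirected cycle $c_0c_1\dots c_{m-1}$, with \emph{entry} $a=c_1$ and \emph{exit} $b=c_0$. The \emph{bead of type (b) and order $m$} is obtained from this cycle by replacing the two directed edges between $c_0$ and $c_1$ by the paths $c_0\to a\to c_1$ and $c_1\to b\to c_0$. Here the entry $a$ and the exit $b$ are new vertices.

Let $B_1,\dots,B_g$ be disjoint beads of the same type, where $g\ge2$ and $B_i$ has order $m_i$, entry $a_i$ and exit $b_i$. Adding the undirected edges $b_ia_{i+1}$ for $1\le i<g$ gives a connected Eulerian digraph $H$. Adding to $H$ a directed edge from $s=b_g$ to $w=a_1$ gives the \emph{necklace} $G$.
\end{defn}

A necklace of type (a) belongs to class (a): its underlying graph is a Hamiltonian cycle together with the disjoint, noncrossing chords $a_ib_i$. A necklace of type (b) belongs to class (b). The degree bounds are immediate, and for planarity we draw the path $c_1c_2\dots c_{m-1}c_0$ of each bead inside the cycle $c_0ac_1b$.

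For a bead $B$ of order $m$, let $\phi\colon\Z^{V(B)}\to\Z/m\Z$ be the homomorphism with $\phi(\one_{c_k})=k$, $\phi(\one_a)=1$ and $\phi(\one_b)=0$.

\begin{lemma}\label{l:bead}
A vector $D\in\Z^{V(B)}$ lies in $L_B\Z^{V(B)}$ if and only if $|D|=0$ and $\phi(D)=0$. There is an integer vector $z$ with $D+L_Bz\ge0$ if and only if $|D|\ge1-[\phi(D)=0]$.
\end{lemma}

\begin{proof}
Both $|\cdot|$ and $\phi$ vanish on every column of $L_B$. For the converse, we compute modulo $L_B\Z^{V(B)}$. In both types, $\one_a\equiv\one_{c_1}$ and $\one_b\equiv\one_{c_0}$. The column of $c_k$ therefore gives $\one_{c_{k+1}}-\one_{c_k}\equiv\one_{c_k}-\one_{c_{k-1}}$, with indices modulo $m$. Writing $\gamma=\one_{c_1}-\one_{c_0}$, we get $\one_{c_k}\equiv\one_{c_0}+k\gamma$ and $m\gamma\equiv0$. So $D\equiv|D|\one_{c_0}+\phi(D)\gamma$, which proves the first statement.

If $|D|\ge1$, then $D\equiv(|D|-1)\one_{c_0}+\one_{c_{\phi(D)}}\ge0$. If $|D|\le0$, then the only nonnegative vector that can be congruent to $D$ is $0$. This proves the second statement.
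\end{proof}

\begin{lemma}\label{l:necklace}
Let $G$ be a necklace, let $x$ and $D$ be related by \eqref{eq:dual}, and let $D_i$ be the restriction of $D$ to $B_i$. Define $\psi_i\colon\Z\to\Z$ by
$$\psi_i(t)=t+|D_i|-1+[\,t+\phi(D_i)\equiv0\pmod{m_i}\,].$$
Then $x$ is halting if and only if $\psi_g\circ\dots\circ\psi_1(t)\ge t$ for some $t\in\Z$. Moreover, $p_G(s)$ divides $\operatorname{lcm}(m_1,\dots,m_g)$.
\end{lemma}

\begin{proof}
For $z\in\Z^V$, let $z_i$ be its restriction to $B_i$. Put $t_0=t_g=z(s)$, and $t_i=z(b_i)-z(a_{i+1})$ for $1\le i<g$. The restriction of $L_Gz$ to $B_i$ is
\begin{equation}\label{eq:split}
L_{B_i}z_i+t_{i-1}\one_{a_i}-t_i\one_{b_i}.
\end{equation}
Beads are Eulerian, so adding a constant to $z_i$ does not change $L_{B_i}z_i$. Choosing these constants in the order $i=g,g-1,\dots,1$, we can give $t_g,t_{g-1},\dots,t_1$ any integer values. Thus the vectors $L_{B_i}z_i$ and the integers $t_1,\dots,t_g$ can be prescribed independently.

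The vector $D_i+t_{i-1}\one_{a_i}-t_i\one_{b_i}$ has coordinate sum $|D_i|+t_{i-1}-t_i$, and its image under $\phi$ is $\phi(D_i)+t_{i-1}$. By Lemmas \ref{l:lap} and \ref{l:bead}, $x$ is therefore halting if and only if there are integers $t_0,\dots,t_g$ with
$$t_0=t_g\qquad\text{and}\qquad t_i\le\psi_i(t_{i-1})\quad(1\le i\le g).$$
Each $\psi_i$ is nondecreasing, so these conditions imply $t_0\le\psi_g\circ\dots\circ\psi_1(t_0)$. Conversely, given such a $t_0$, we take $t_i=\psi_i(t_{i-1})$ for $1\le i<g$, and $t_g=t_0$.

Finally, let $\Lambda=\operatorname{lcm}(m_1,\dots,m_g)$. By Lemma \ref{l:bead}, we can prescribe $L_{B_i}z_i=\Lambda(\one_{b_i}-\one_{a_i})$ and $t_i=\Lambda$ for every $i$. Then $L_Gz=0$ by \eqref{eq:split}, and $z(s)=\Lambda$. So $p_G(s)$ divides $\Lambda$.
\end{proof}

We encode truth assignments by residues modulo primes. This idea goes back to Stockmeyer and Meyer \cite{SM}, and residue classes are also the basis of \cite{BDJO}.

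\begin{proof}[Proof of Proposition \ref{prop:reduction}]
By adding unused variables, we may assume that $N$ exceeds a suitable constant. Let $\beta=\lceil2\log_2N\rceil$, and split the variables into $\ell=\lceil N/\beta\rceil$ blocks of size at most $\beta$. By the prime number theorem, there are distinct primes $q_1,\dots,q_\ell$ between $2^\beta$ and $2^{\beta+1}$. They can be found in polynomial time by sieving. Give the truth assignments of each block distinct \emph{codes} in $\{1,\dots,2^\beta\}$.

We build a necklace $G$ of the required type, in which every bead has an order $m$ and a \emph{residue} $\mu$ with $0\le\mu<m$. The beads come in consecutive groups. There is one group for each clause, consisting of the following beads:
\begin{itemize}
\item for each $k$, and each assignment of the $k$th block that makes some literal of the clause true, a \emph{literal bead} of order $2q_k$ and residue $2\kappa$, where $\kappa$ is the code of the assignment;
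\item after these, a \emph{closing bead} of order $4$ and residue $0$.
\end{itemize}
After the groups of the clauses comes a last group. It consists of a single closing bead of order $4$ and residue $2$, whose exit is $s$. The size of $G$ is polynomial in the size of the formula.

On each bead with $\mu\ne0$, put $D(c_{m-\mu})=1$. Put $D(s)=-1$, and let $D$ be zero elsewhere. Define $x$ by \eqref{eq:dual}. Every $c_k$ has out-degree at least $2$, so $x\ge0$, and (1) holds. Lemmas \ref{l:period} and \ref{l:necklace} give
$$\per(G)\le 4q_1\cdots q_\ell\,|V|^2\le 2^{N+N/\beta+\beta+3}|V|^2,$$
which proves (3).

We show next that $x$ is halting if and only if the formula is satisfiable. Say that an integer $t$ \emph{matches} a bead if $t\equiv\mu\pmod m$. On every bead we have $\phi(D_i)=-\mu$. Also, $|D_i|=1$ for literal beads, and $|D_i|=0$ for closing beads, including the last one. Hence
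$$\psi_i(t)=\begin{cases}t+[t\text{ matches }B_i]&\text{if $B_i$ is a literal bead,}\\ t-1+[t\text{ matches }B_i]&\text{if $B_i$ is a closing bead.}\end{cases}$$

Let $\Psi$ be the composition of the maps of one group. We claim that $\Psi(t)=t$ if $t$ matches some bead of the group, and $\Psi(t)=t-1$ otherwise. This is clear if $t$ matches no literal bead of the group. If it matches one, the first such bead changes $t$ to $t+1$. All orders and residues are even, so $t+1$ is odd and matches no bead. The remaining literal beads leave it unchanged, and the closing bead brings it back to $t$. This proves the claim.

In particular, $\Psi(t)\le t$ for every group. By Lemma \ref{l:necklace}, $x$ is halting if and only if some $t$ matches a bead in every group. The last group forces $t=2\tau$ with $\tau$ odd. Such a $t$ matches no other closing bead, and it matches the literal bead given by $k$ and $\kappa$ exactly when $\tau\equiv\kappa\pmod{q_k}$.

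Suppose that the formula has a satisfying assignment, whose restrictions to the blocks have codes $\kappa_1,\dots,\kappa_\ell$. The Chinese remainder theorem gives an odd $\tau$ with $\tau\equiv\kappa_k\pmod{q_k}$ for all $k$, and $2\tau$ matches a bead in every group. Conversely, suppose that $2\tau$ matches a bead in every group. Give the $k$th block the assignment with code $\tau\bmod q_k$ if there is one, and an arbitrary assignment otherwise. The group of each clause contains a matched literal bead, so each clause is satisfied.

To finish the proof of (2), we check the hypothesis of Lemma \ref{l:recurrent}. Let $A\subseteq V\setminus\{s\}$ be nonempty, and let $B_i$ be the last bead that meets $A$. Consider the following list of vertices of $B_i$: just $b_i=c_0$ in type (a), and $b_i,c_0,a_i$ in type (b).

Suppose that $A$ meets the list, and let $v$ be the first listed vertex in $A$. Then $D(v)=0$, and an edge of $H$ enters $v$ from outside $A$. Indeed, if $v=b_i$, then $i<g$ and the edge comes from $a_{i+1}$. Otherwise it comes from the previous vertex of the list.

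If $A$ does not meet the list, then $A\cap V(B_i)\subseteq\{c_1,\dots,c_{m_i-1}\}$. Two distinct edges of $B_i$ enter this set from outside $A$, one at its vertex of least index and one at its vertex of greatest index. The sum of $D$ over the set is at most $1$, so one of its vertices $v$ receives more than $D(v)$ such edges.

Thus Lemma \ref{l:recurrent} applies, and $x$ is recurrent whenever it is not halting.
\end{proof}

For the bound in terms of $|V|$ we need a reduction of linear size, so we use the digits of a counter in place of residues.

\begin{proof}[Proof of Theorem \ref{thm:time}(ii)]
By the sparsification lemma \cite{IPZ}, ETH excludes algorithms for 3-SAT that are subexponential in the number of variables and clauses. Replace each variable by copies joined in a cycle of implications, and repeat literals in short clauses. We see that ETH excludes time $2^{o(N)}$ for formulas with $N$ variables $X_1,\dots,X_N$ and $K$ clauses, in which each clause has three positions and each variable occupies at most five positions.

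Given such a formula, take the following vertices:
\begin{itemize}
\item $s=v_1,v_2,\dots,v_{N+1}$, of out-degree $40$;
\item $u_1,\dots,u_N$, of out-degree $20$;
\item for each clause and each nonempty set $S$ of its positions, a \emph{parity vertex} of out-degree $2$.
\end{itemize}
For $i\le N$, draw ten edges from $v_i$ to $v_{i+1}$ and ten from $v_i$ to $u_i$. For each position in $S$ occupied by $X_i$ or its negation, draw an edge from $v_i$ to the parity vertex of $S$. This uses at most twenty further edges of $v_i$. Direct all remaining edges to $s$, and subdivide every edge, including any loops at $s$. The resulting digraph $G$ is simple and strongly connected, it has $O(N)$ vertices, and $G-s$ is acyclic.

Place ten chips on each $u_i$. Place one chip on the parity vertex of $S$ if $S$ holds an odd number of negated literals. Let $M=30N+4K$, and place enough chips on $s$ to make the total $M+39$. Call this configuration $x$.

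Play in rounds: fire $s$ once, then fire the other vertices as long as possible. After $t$ rounds, $v_i$ has fired $t_i=\lfloor t/4^{i-1}\rfloor$ times. For $i\le N$, the vertex $v_{i+1}$ then holds $10(t_i\bmod4)$ chips and $u_i$ holds $10((t_i+1)\bmod2)$ chips. Together they hold $30$ chips if $t_i\bmod4\in\{2,3\}$, and $10$ otherwise.

Consider the assignment $X_i=t_i\bmod2$. The parity vertex of $S$ holds the sum modulo $2$ of the values of the literals in $S$. So the seven parity vertices of a clause hold four chips in total if the clause is satisfied, and none otherwise. The subdividing vertices are empty.

Thus at most $M$ chips lie outside $s$ after any round, and $s$ can fire again unless there are exactly $M$. The numbers $t_i\bmod4$ for $i\le N$ are the last $N$ digits of $t$ in base $4$. Hence the value $M$ occurs for some $t\ge0$ if and only if the formula is satisfiable, and in this case $x$ is halting. Otherwise the game returns to $x$ after $4^N$ rounds, and $x$ is recurrent. Since $s$ is the only vertex that can fire in $x$, recurrence is again equivalent to $x+L_G\one_s\leadsto x$. An algorithm running in time $2^{o(|V|)}$ for any of the three problems would therefore contradict ETH.
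\end{proof}

\section{Rotor-routing}

A \emph{ribbon digraph} is a digraph with a cyclic order on the edges leaving each vertex. A \emph{rotor configuration} $\varrho$ selects one outgoing edge $\varrho(v)$ at every vertex $v$ that is not a sink. \emph{Routing} $v$ advances $\varrho(v)$ to the next edge in the cyclic order and moves one chip from $v$ along the new edge. It is \emph{legal} if $v$ has a positive number of chips. In this section chip configurations may have negative entries, and sinks are never routed.

Let $r\in\Z^V_{\ge0}$ be zero on the sinks. In the \emph{$r$-bounded game} we make legal routings as long as possible, routing each $v$ at most $r(v)$ times. The \emph{odometer} of a game records how many times each vertex is routed. For the $r$-bounded game started from $(x,\varrho)$, it does not depend on the order of the moves \cite[Lemma 3.7]{Tot}. We denote it by $\odom(x,\varrho;r)$.

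We use the succinct encoding of \cite{Tot}. A cyclic order is given as a list of \emph{runs} of consecutive parallel edges, each described by its head and its length. The lengths, the rotor positions, $x$ and $r$ are all written in binary.

\begin{thm}\label{thm:rotor}
Given a succinctly encoded ribbon digraph, a configuration $(x,\varrho)$ and a bound $r$, one can compute $\odom(x,\varrho;r)$, and hence the final configuration of the $r$-bounded game, in polynomial time.
\end{thm}

This strengthens the theorem of \cite{Tot} that reachability is in \P. Indeed, reachability reduces to testing whether $\odom(x,\varrho;r)=r$ for one efficiently computable $r$ \cite[Proposition 3.3 and Corollary 3.8]{Tot}.

The proof follows the method of Fan and Kim \cite{FK}, which builds on the discounted fixed point formulation of Haslebacher \cite{Has}. The idea of averaging the rotors and restoring selected turns, and the path-following used in Lemma \ref{l:solve}, are from \cite{FK}. What we add is a rounding lemma that allows bounds and arbitrary chip configurations, and the observation that a whole run can be treated as one affine piece.

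For a non-sink $v$ and an integer $t\ge0$, let $F_v(t)\in\Z^V$ record the number of chips sent to each vertex by the first $t$ routings of $v$. Extend $F_v$ to real $t\ge0$ by linear interpolation. Then
\begin{equation}\label{eq:rule}
F_v\text{ is continuous and nondecreasing, and }|F_v(t)|=t.
\end{equation}
For a sink, put $F_v(0)=0$. For real vectors $0\le u\le r$, let $F(u)=\sum_vF_v(u(v))$. A game with odometer $u$ ends with the chip configuration $x+F(u)-u$.

For $z\in\R^V$, let $\overline z(v)=\min\{r(v),\max\{0,z(v)\}\}$. Put
$$\lambda=1-\frac1{|r|+2}\qquad\text{and}\qquad\Phi(u)=\overline{x+\lambda F(u)}.$$
By \eqref{eq:rule}, we have $\|F_v(t)-F_v(t')\|_1=|t-t'|$. So $\Phi$ is an order-preserving contraction of the box $\{u:0\le u\le r\}$ in the $\ell_1$-norm. Let $u^*$ be its unique fixed point.

\begin{lemma}\label{l:round}
We have $\odom(x,\varrho;r)=\lceil u^*\rceil$.
\end{lemma}

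\begin{proof}
Let $o=\odom(x,\varrho;r)$ and $f=\lceil u^*\rceil$. If $o(v)<r(v)$, then $v$ has no positive number of chips at the end, so $x(v)+F(o)(v)\le o(v)$. Hence $\Phi(o)\le o$. Iterating $\Phi$ gives $u^*\le o$, and so $f\le o$.

For the other inequality, let $y=x+F(f)-f$, which is an integer vector. We claim that $y(v)\le0$ whenever $f(v)<r(v)$. Put $y^*=x+F(u^*)-u^*$ and $\eta=(1-\lambda)F(u^*)$. Then $\eta\ge0$ and $|\eta|\le(1-\lambda)|r|<1$. The fixed point equation shows that $y^*(v)\le\eta(v)$ if $u^*(v)<r(v)$, with equality if also $u^*(v)>0$.

Let $Z$ be the set of vertices at which $u^*$ is not an integer. For $v\in Z$ we have $0<u^*(v)<r(v)$, so $y^*(v)=\eta(v)\ge0$. Thus
$$y(v)\ge y^*(v)-(f(v)-u^*(v))>-1,$$
and $y\ge0$ on $Z$. Now take any $v$ with $f(v)<r(v)$, and let $A=Z\cup\{v\}$. The vector $y-y^*$ has coordinate sum zero, and it is nonnegative outside $Z$. Therefore
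$$y(v)\le\sum_{v'\in A}y(v')\le\sum_{v'\in A}y^*(v')\le|\eta|<1,$$
which proves the claim.

Suppose that $o\not\le f$. Consider the first moment in the bounded game when some vertex $v$ is about to be routed for the $(f(v)+1)$st time. Then $f(v)<r(v)$, and the current odometer is at most $f$, with equality at $v$. So $v$ holds at most $y(v)\le0$ chips, and the routing is not legal. This is a contradiction.
\end{proof}

A \emph{turn} of a non-sink $v$ is an interval $[k\deg^+(v),(k+1)\deg^+(v)]$ with $k\in\Z_{\ge0}$. At the endpoints of the turns, $F_v$ agrees with the linear function
$$t\mapsto\frac{t}{\deg^+(v)}\sum_{v'}d(v,v')\one_{v'}.$$
Let $W$ be a finite set of turns, each labeled by its vertex. Let $F_v^W$ be equal to $F_v$ on the turns of $v$ in $W$, and to the above linear function elsewhere. Then $F^W_v$ also satisfies \eqref{eq:rule}. So the corresponding map $\Phi^W(u)=\overline{x+\lambda F^W(u)}$ is a contraction too. Let $u^W$ be its fixed point.

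\begin{lemma}[{cf.\ \cite[Lemma 3.1]{FK}}]\label{l:refine}
If $u^W\ne u^*$, then some vertex $v$ has a turn outside $W$ whose interior contains both $u^W(v)$ and $u^*(v)$.
\end{lemma}

\begin{proof}
Let $W'$ be obtained from $W$ by adding, for each $v$, the turn of $v$ whose interior contains $u^*(v)$, if there is one. Then $F^{W'}(u^*)=F(u^*)$. If the conclusion fails, then also $F^{W'}(u^W)=F^W(u^W)$. In that case $u^*$ and $u^W$ are both fixed points of the contraction $\Phi^{W'}$, so they are equal.
\end{proof}

\begin{lemma}\label{l:solve}
The vector $u^W$ can be computed in time polynomial in the input size and in the size of the description of $W$.
\end{lemma}

\begin{proof}
For $t\in\R$, let $E_v(t)=F_v^W(\min\{r(v),\max\{0,t\}\})$. This function is continuous and piecewise affine. Within a turn in $W$ it is affine along each run, and between two such turns it is affine, apart from the possible breakpoint at $r(v)$. Thus it has polynomially many pieces, its breakpoints are integers in $[0,r(v)]$, and all its pieces can be listed in polynomial time. The slope of each piece is a nonnegative vector with coordinate sum $0$ or $1$.

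For $\theta\ge0$, consider the equation
\begin{equation}\label{eq:path}
z=x-\theta\one+\lambda\sum_vE_v(z(v)).
\end{equation}
If $z$ is a solution for $\theta=0$, then $\overline z=u^W$. For $\theta=1+\|x\|_\infty$, the negative vector $z=x-\theta\one$ is a solution. We decrease $\theta$ from this value to $0$, maintaining a solution.

Given the current solution $z$, choose for each $v$ the piece of $E_v$ containing $z(v)$. At a breakpoint, choose the piece on the right. On the product of these pieces, the sum in \eqref{eq:path} has the form $Pz+c$, where $P$ is a nonnegative matrix with column sums at most $1$. So $(I-\lambda P)^{-1}=\sum_{j\ge0}(\lambda P)^j$, and the current solution is
$$z=(I-\lambda P)^{-1}(x+\lambda c-\theta\one).$$
Since $(I-\lambda P)^{-1}\one\ge\one$, every coordinate of this expression increases as $\theta$ decreases. Decrease $\theta$ until it is $0$ or some coordinate reaches the right end of its piece. The expression solves \eqref{eq:path} throughout this step. Then repeat with the new pieces.

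Each step but the last moves some coordinate to its next piece, and no coordinate moves back. So there are polynomially many steps. After a step, $\theta$ and $z$ are determined by $x$, $\lambda$, $P$, $c$ and at most one breakpoint, through a linear system of polynomial size. Their bit lengths therefore stay polynomially bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rotor}]
Start with $W=\emptyset$. Compute $u^W$ by Lemma \ref{l:solve}, and test whether $\Phi(u^W)=u^W$. The test takes polynomial time, since $F_v(t)$ can be evaluated by dividing $t$ by $\deg^+(v)$ and scanning the runs of $v$ once. If the test succeeds, then $u^W=u^*$, and we output $\lceil u^W\rceil$. This is correct by Lemma \ref{l:round}. Otherwise, for each non-sink $v$ we add to $W$ the turn with $k=\lfloor u^W(v)/\deg^+(v)\rfloor$, and repeat.

There are at most $|V|$ turns that contain the corresponding coordinate of $u^*$ in their interior. By Lemma \ref{l:refine}, each failed test adds a new one of them to $W$. So at most $|V|$ tests fail, and $W$ never has more than $|V|^2$ elements. Since $0\le u^W\le r$, each of these turns has a description of polynomial size.
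\end{proof}

The rotor-routing action of Holroyd et al.\ \cite{Hol} is obtained by placing chips on the digraph and routing them until all of them reach a sink. Its complexity was also left open in \cite{Tot}. The case of one chip and explicit cyclic orders is covered by \cite{FK}.

\begin{cor}
Suppose that a sink can be reached from every vertex of a succinctly encoded ribbon digraph, and let $x\ge0$. Then the configuration obtained from $(x,\varrho)$ by routing all chips to the sinks can be computed in polynomial time.
\end{cor}

\begin{proof}
Let $o$ be the odometer of any legal game from $(x,\varrho)$, and let $vv'$ be an edge. The vertex $v'$ receives at least $\lfloor o(v)/\deg^+(v)\rfloor$ and at most $o(v')+|x|$ chips. Hence
$$o(v)+|x|+1\le2\deg^+(v)\,(o(v')+|x|+1).$$
Following a path to a sink, we get $o(v)<(|x|+1)\prod_{v'}2\deg^+(v')$, where the product runs over the non-sinks. Apply Theorem \ref{thm:rotor} with this number as the bound at every non-sink. The bound is never attained, so the game ends with all chips on the sinks.
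\end{proof}

One related question is not settled here. For Eulerian multigraphs with multiplicities written in binary, we do not know whether the chip-firing halting problem, or the odometer of a bounded chip-firing game, admits a polynomial algorithm \cite{HKT,Tot}. Theorem \ref{thm:main} shows that, unless $\P=\NP$, such an algorithm cannot be extended to allow even one additional edge.

\end{document}
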